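# Functions of positive operators, sums and matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$, $B$ be positive definite matrices with eigenvalues $a_j$, $b_j$, and let $f$, $g$ be arbitrary positive functions. We prove that
$$
\min_\sigma\prod_j\frac{f(a_j)+g(b_{\sigma(j)})}{a_j+b_{\sigma(j)}}\ \le\ \frac{\det (f(A)+g(B))}{\det (A+B)}\ \le\ \max_\sigma\prod_j\frac{f(a_j)+g(b_{\sigma(j)})}{a_j+b_{\sigma(j)}} .
$$
More generally, for every $k$, the best constant in $\wedge^k(f(A)+g(B))\le\rho\,\wedge^k(A+B)$ is the one obtained for commuting matrices. Hence a large class of scalar inequalities passes to determinants and to all symmetric norms, with no assumption of concavity or monotonicity. Fiedler's determinant bounds, Ky Fan's eigenvalue inequalities and the Hoffman–Wielandt theorem are special or limiting cases. The result also covers congruences.

Mathematics Subject Classification: 15A15, 15A42, 15A60, 47A30

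## 1. Introduction

Carrying an inequality from numbers to matrices usually requires a hypothesis on the functions involved, such as concavity or operator monotonicity. We show that no such hypothesis is needed for scalar inequalities of the form
$$
f(a)+g(b)\le\varphi(a)\,\psi(b)\,(a+b),\qquad a,b>0 .
$$
Each of them has a matrix version, because the commuting case is the worst case. Section 2 reviews the known results for concave functions, and three classical theorems which exhibit the same phenomenon. Section 3 proves one theorem containing all three.

Capital letters denote complex matrices, of size $n$ unless another size is given. We write $A>0$ when $A$ is positive definite, and we call $Z$ expansive when $Z^*Z\ge I$. The eigenvalues of a Hermitian $A$ are $\lambda_1(A)\ge\dots\ge\lambda_n(A)$, and $A^\downarrow$ is the diagonal matrix with these entries. A symmetric norm is a unitarily invariant norm, and $\wedge^kA$ is the $k$-th antisymmetric tensor power of $A$. The following statement is a special case of Theorem 3.1.

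**Theorem 1.1.** *Let $A,B>0$ have eigenvalues $a_1,\dots,a_n$ and $b_1,\dots,b_n$, and let $f,g:(0,\infty)\to(0,\infty)$ be any functions. Then*
$$
\min_\sigma\prod_{j=1}^n\frac{f(a_j)+g(b_{\sigma(j)})}{a_j+b_{\sigma(j)}}\ \le\ \frac{\det (f(A)+g(B))}{\det (A+B)}\ \le\ \max_\sigma\prod_{j=1}^n\frac{f(a_j)+g(b_{\sigma(j)})}{a_j+b_{\sigma(j)}} .
$$

Here $\sigma$ runs over all permutations, and both bounds are attained by commuting matrices with the given spectra. For constant $f$ and $g$, this is Fiedler's theorem [8]. Another consequence is that every concave $f:(0,\infty)\to(0,\infty)$ satisfies
$$
\frac{\det(f(A)+f(B))}{\sqrt{\det f(A)\,\det f(B)}}\ \le\ \frac{\det(A+B)}{\sqrt{\det A\,\det B}} .\tag{1}
$$
In other words, concave functions contract the S-divergence. Sra [17] proved this for the powers $t^s$, $0\le s\le1$.

## 2. Three classical inequalities

The study of $f(A)+f(B)$ for a non-negative concave function $f$ on $[0,\infty)$ goes back to Rotfel'd's trace inequality [15]. The norm inequality
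$$
\|f(A+B)\|\le\|f(A)+f(B)\|,
$$
valid for positive $A,B$ and all symmetric norms, is due to Ando and Zhan [1] for operator concave $f$, and to Bourin and Uchiyama [4] in general. Bourin and Lee [3] extended it to sums of expansive congruences:
$$
\Big\|f\Big(\sum Z_j^*A_jZ_j\Big)\Big\|\le\Big\|\sum Z_j^*f(A_j)Z_j\Big\| .
$$
Concavity is essential in these results.

An older group of theorems needs no such assumption. They assert that some quantity is extremal when two matrices with prescribed spectra commute. In the next three statements, $a_j$ and $b_j$ are the eigenvalues of $A$ and $B$.

**Theorem 2.1** (Fiedler [8]). *If $A,B$ are Hermitian, then $\det(A+B)$ lies between the smallest and the largest of the numbers $\prod_j(a_j+b_{\sigma(j)})$.*

**Theorem 2.2** (Ky Fan [7]). *If $A,B$ are Hermitian, then for each $k$,*
$$
\sum_{j\le k}\lambda_j(A+B)\le\sum_{j\le k}\big(\lambda_j(A)+\lambda_j(B)\big).
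$$

**Theorem 2.3** (Hoffman–Wielandt [9]). *If $A,B$ are normal, then $\operatorname{Tr}|A-B|^2$ lies between the smallest and the largest of the numbers $\sum_j|a_j-b_{\sigma(j)}|^2$.*

Theorem 1.1 does not follow by applying Theorem 2.1 to the numerator and to the denominator, since this may involve two different permutations. For instance, let $A$ and $B$ both have eigenvalues $1,3$, and take $f(t)=g(t)=t^2$. The ratio then has the exact range $[3,\,25/4]$, whereas Theorem 2.1 gives only $[9/4,\,25/3]$.

The proof of Theorem 2.3 rests on Birkhoff's theorem, and one may try the same approach here. The determinant of $A+UBU^*$ is linear in the squared moduli of the minors of the unitary $U$. Merikoski and Virtanen [12] asked whether this family of numbers is always a convex combination of the families coming from permutation matrices. A positive answer would give Theorem 1.1 at once, but Drury [5] found a counterexample of size four.

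Their question was motivated by the conjecture of Marcus [11] and de Oliveira [14]: for normal $A,B$, the number $\det(A+B)$ should lie in the convex hull of the products $\prod_j(a_j+b_{\sigma(j)})$. See Shitov [16] for recent progress.

Fiedler's own method is to show that $A$ and $B$ commute at a critical point on the unitary orbit; see [13] for a recent use of this method. We also start from a critical point. For a ratio of determinants, however, the critical point equation does not force commutation, and a further argument is needed.

## 3. Combined result and proof

A *positive pair* $(A,A')$ of size $p$ consists of two commuting positive definite $p\times p$ matrices. Its joint eigenvalues are denoted by $(a_j,a'_j)$, $1\le j\le p$. A typical example is $(A,f(A))$. Given a second positive pair $(B,B')$, of size $q$, put
$$
r_{jl}=\frac{a_j'+b_l'}{a_j+b_l}.
$$
A *$k$-matching* is a set $M$ of $k$ couples $(j,l)$ in which no $j$ and no $l$ is repeated. We define
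$$
\rho_k=\max_{M}\prod_{(j,l)\in M}r_{jl},
$$
where $M$ runs over the $k$-matchings.

**Theorem 3.1.** *Let $(A,A')$ and $(B,B')$ be positive pairs of sizes $p$ and $q$. Let $X$ be $p\times n$ and $Y$ be $q\times n$, with $X^*X=Y^*Y>0$. Then, for $k=1,\dots,n$,*
$$
\wedge^k\big(X^*A'X+Y^*B'Y\big)\ \le\ \rho_k\ \wedge^k\big(X^*AX+Y^*BY\big).
$$

The constant cannot be improved. To see this, choose isometries $X,Y$ whose columns are joint eigenvectors, the first $k$ of them being paired by an optimal matching. Exchanging the primed and unprimed matrices gives the sharp lower bound. The case $X=Y=I$, $k=n$ is Theorem 1.1.

We use two standard facts. The first is in [2] and the second in [6].

1) For $S,S'>0$, the inequality $\wedge^kS'\le\rho\wedge^kS$ holds if and only if the product of the $k$ largest eigenvalues of $S^{-1/2}S'S^{-1/2}$ is at most $\rho$. Also, if $\prod_{j\le k}\lambda_j(S')\le\prod_{j\le k}\lambda_j(S)$ for every $k$, then $\|S'\|\le\|S\|$ for all symmetric norms.

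2) A locally Lipschitz function on an open subset of $\mathbb R^d$ is differentiable almost everywhere (Rademacher's theorem).

In Step 3 below, a critical point equation is turned into the commutation of two auxiliary matrices. This device is familiar from integrable systems, but no result of that theory is needed.

**Proof of Theorem 3.1.** There are five steps. The first reduces the theorem to the following statement: for positive pairs of the same size $n$,
$$
\det(A'+B')\le\rho_n\det(A+B).\tag{2}
$$
The other four steps prove (2).

**Step 1.** Assume that (2) holds in every dimension.

First let $k=n$, with $p,q$ arbitrary. Multiplying $X$ and $Y$ on the right by $(X^*X)^{-1/2}$, we may assume that they are isometries. We can then write $\mathbb C^p=\mathcal V\oplus\mathcal K$ and $\mathbb C^q=\mathcal V\oplus\mathcal L$, where $\mathcal V=\mathbb C^n$ and $X,Y$ are the inclusions of $\mathcal V$.

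The space $\mathcal V\oplus\mathcal K\oplus\mathcal L$ has dimension $N=p+q-n$. On it, for $\alpha>0$, consider the positive pairs
$$
(A\oplus\alpha I_{\mathcal L},\ A'\oplus\alpha^2I_{\mathcal L})\qquad\text{and}\qquad(B\oplus\alpha I_{\mathcal K},\ B'\oplus\alpha^2I_{\mathcal K}).
$$
As $\alpha\to\infty$, the quotient of the two determinants in (2) equals
$$
\alpha^{N-n}\left(\frac{\det(X^*A'X+Y^*B'Y)}{\det(X^*AX+Y^*BY)}+o(1)\right).
$$

Take an $N$-matching for these pairs. Let $m$ be the number of its couples that join an original eigenvalue of $(A,A')$ to an original eigenvalue of $(B,B')$. Only $p-n$ eigenvalues were added to $(B,B')$, so $m\ge n$. Each of the other $N-m$ couples contributes a factor $\alpha(1+o(1))$.

Now divide by $\alpha^{N-n}$ and let $\alpha\to\infty$. The matchings with $m>n$ disappear, and those with $m=n$ contribute at most $\rho_n$. This proves the theorem for $k=n$.

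For $k<n$, set $S=X^*AX+Y^*BY$ and $S'=X^*A'X+Y^*B'Y$. Let the columns of the $n\times k$ matrix $G$ be orthonormal eigenvectors of $S^{-1/2}S'S^{-1/2}$ for its $k$ largest eigenvalues, and put $V=S^{-1/2}G$. Then $V^*SV=I$, and $\det V^*S'V$ is the product of these eigenvalues. The case already proved, applied to $XV$ and $YV$, bounds this product by $\rho_k$. Fact 1 gives the theorem.

**Step 2.** We prove (2) by induction on $n$, the case $n=1$ being trivial. We begin by choosing a maximizer.

Fix $A,A'$ and an orthonormal basis $x_1,\dots,x_n$ of joint eigenvectors. For a unitary $U$ with columns $y_1,\dots,y_n$, put
$$
B_U=\sum_l b_l\,y_ly_l^*,\qquad B'_U=\sum_l b'_l\,y_ly_l^*,\qquad \Theta(U)=\log\frac{\det(A'+B'_U)}{\det(A+B_U)} .
$$
We must show that $h=\max_U\Theta(U)$ is at most $\log\rho_n$.

Both $h$ and $\rho_n$ depend continuously on the $4n$ eigenvalues. So we may assume that the $a_j$ are distinct and that the $b_l$ are distinct. With these numbers fixed, $h$ is a locally Lipschitz function of $(a',b')\in(0,\infty)^{2n}$. By Fact 2, we may further assume that $h$ is differentiable at the given point.

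Let $U$ be any maximizer. As a function of $(a',b')$, the difference $h-\Theta(U)$ is non-negative and vanishes at the given point. Its gradient therefore vanishes there, which means that
$$
x_j^*(A'+B'_U)^{-1}x_j=\frac{\partial h}{\partial a'_j},\qquad y_l^*(A'+B'_U)^{-1}y_l=\frac{\partial h}{\partial b'_l}.\tag{3}
$$
In particular, the left-hand sides of (3) are the same for all maximizers.

Fix one maximizer $U$ and write
$$
B=B_U,\quad B'=B'_U,\quad S=A+B,\quad S'=A'+B',\quad R=S^{-1},\quad R'=S'^{-1}.
$$
For skew-Hermitian $K$, the derivative of $\Theta(e^{tK}U)$ at $t=0$ is $\operatorname{Tr}K([B',R']-[B,R])$, and it vanishes. Hence $[B,R]=[B',R']$. Since $[S,R]=[S',R']=0$, this is equivalent to
$$
RA-R'A'=AR-A'R'.\tag{4}
$$

**Step 3.** We use (4) to construct a special unit vector. Let $\mathrm i=\sqrt{-1}$, and put
$$
\hat A=A-\mathrm iI,\qquad \hat B=B+\mathrm iI .
$$
These two matrices are invertible, and their sum is $S$. Define
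$$
H=\hat AR\hat B=\hat BR\hat A,\qquad D=R\hat A-R'A'=\hat AR-A'R' .
$$
The two expressions for $H$ both equal $\hat A-\hat AR\hat A$. The two expressions for $D$ agree by (4), and they give
$$
S'D=B'R\hat A-A'R\hat B,\qquad DS'=\hat ARB'-\hat BRA' .
$$
Since $\hat A$ commutes with $A'$ and $\hat B$ commutes with $B'$, we obtain
$$
HS'D=\hat AR\,\hat BB'\,R\hat A-\hat BR\,\hat AA'\,R\hat B=DS'H .
$$
Thus $S'H$ and $S'D$ commute, and they have a common unit eigenvector $v$:
$$
S'Hv=\mu v,\qquad S'Dv=-sv .
$$
Here $\mu,s\in\mathbb C$, and $\mu\ne0$ because $S'H$ is invertible.

Now put
$$
\eta=R\hat Bv,\qquad \zeta=R\hat Av,\qquad \hat A'=A'-sI,\qquad \hat B'=B'+sI .
$$
The vectors $\eta,\zeta$ are non-zero, and $\hat A'+\hat B'=S'$. We have
$$
\eta+\zeta=v,\qquad \hat A\eta=\hat B\zeta=Hv,\qquad \hat A'\eta=\hat B'\zeta .\tag{5}
$$
The last identity is a restatement of $B'\zeta-A'\eta=S'Dv=-s(\eta+\zeta)$.

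From (5) we get $S'\zeta=\hat A'v$ and $S'\eta=\hat B'v$. We also get
$$
S\hat B'\zeta=\hat A\hat A'\eta+\hat B\hat B'\zeta=\hat A'Hv+\hat B'Hv=\mu v .
$$
Together with $S'Hv=\mu v$, these relations give
$$
R\hat Av=\zeta,\qquad Rv=\mu^{-1}\hat B'\zeta,\tag{6}
$$
$$
R'\hat A'v=\zeta,\qquad R'\hat B'v=\eta,\qquad R'v=\mu^{-1}\hat B\zeta=\mu^{-1}\hat A\eta .\tag{7}
$$

**Step 4.** We show that $U$ lies on a circle of maximizers. For real $\theta$, let $\varepsilon=e^{\mathrm i\theta}-1$ and $W=W_\theta=I+\varepsilon vv^*$. This is a unitary matrix with determinant $e^{\mathrm i\theta}$, and
$$
(A+WBW^*)W=\hat AW+W\hat B=S+\varepsilon(\hat Avv^*+vv^*\hat B).
$$
The last term has rank at most two. By the identity $\det(I+EF)=\det(I+FE)$,
$$
\det(A+WBW^*)=e^{-\mathrm i\theta}\det S\,\det(I_2+\varepsilon\Pi),
$$
where, using (6),
$$
\Pi=\begin{pmatrix}v^*R\hat Av&v^*Rv\\ v^*\hat BR\hat Av&v^*\hat BRv\end{pmatrix}
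=\begin{pmatrix}v^*\zeta&\mu^{-1}v^*\hat B'\zeta\\ v^*\hat B\zeta&\mu^{-1}v^*\hat B\hat B'\zeta\end{pmatrix}.
$$
The same computation for the primed matrices, using (7), gives
$$
\det(A'+WB'W^*)=e^{-\mathrm i\theta}\det S'\,\det(I_2+\varepsilon\Pi'),\qquad
\Pi'=\begin{pmatrix}v^*\zeta&\mu^{-1}v^*\hat B\zeta\\ v^*\hat B'\zeta&\mu^{-1}v^*\hat B'\hat B\zeta\end{pmatrix}.
$$
The matrices $\Pi$ and $\Pi'$ have the same diagonal, and their off-diagonal entries have the same product. Hence $\det(I_2+\varepsilon\Pi)=\det(I_2+\varepsilon\Pi')$. It follows that $\Theta(W_\theta U)=\Theta(U)$ for every $\theta$.

**Step 5.** We show that the two pairs have a common eigenvector. By Step 4 and (3), the numbers
$$
x_j^*(A'+W_\theta B'W_\theta^*)^{-1}x_j\qquad\text{and}\qquad y_l^*(W_\theta^*A'W_\theta+B')^{-1}y_l
$$
do not depend on $\theta$. Differentiating at $\theta=0$, we obtain
$$
\operatorname{Im}\big(x_j^*R'v\ \overline{x_j^*R'B'v}\big)=0,\qquad \operatorname{Im}\big(y_l^*R'v\ \overline{y_l^*R'A'v}\big)=0.\tag{8}
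$$

Set $\chi(\lambda)=\mu/(\lambda-\mathrm i)-s$ for real $\lambda$. By (7), we have $R'B'v=\eta-sR'v$ and $R'A'v=\zeta+sR'v$, and therefore
$$
x_j^*R'v=\mu^{-1}(a_j-\mathrm i)\,x_j^*\eta,\qquad x_j^*R'B'v=\chi(a_j)\,x_j^*R'v,
$$
$$
y_l^*R'v=\mu^{-1}(b_l+\mathrm i)\,y_l^*\zeta,\qquad y_l^*R'A'v=-\chi(-b_l)\,y_l^*R'v .
$$
So (8) says that $\chi(a_j)$ is real whenever $x_j^*\eta\ne0$, and that $\chi(-b_l)$ is real whenever $y_l^*\zeta\ne0$.

On the other hand,
$$
(\lambda^2+1)\operatorname{Im}\chi(\lambda)=\operatorname{Re}\mu+\lambda\operatorname{Im}\mu-(\lambda^2+1)\operatorname{Im}s .
$$
Since $\mu\neq0$, this is a non-zero polynomial of degree at most two. It has a positive root among the $a_j$, because $\eta\ne0$. It has a negative root among the $-b_l$, because $\zeta\ne0$. Hence it has no other root.

The $a_j$ are distinct and so are the $b_l$. Therefore $\eta$ is a multiple of a single $x_j$, and $\zeta$ is a multiple of a single $y_l$. The identity $\hat A\eta=\hat B\zeta$ then shows that $x_j$ and $y_l$ are proportional.

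Consequently, the line $\mathbb Cx_j$ reduces all four matrices $A,A',B,B'$. Their restrictions to its orthogonal complement form two positive pairs of size $n-1$. By the induction hypothesis, $e^h$ is at most $r_{jl}$ times the product associated with some $(n-1)$-matching of the remaining indices. Hence $e^h\le\rho_n$, and (2) is proved. $\square$

Our first corollary is the passage from scalars to matrices announced in the introduction.

**Corollary 3.2.** *Let $A,B>0$, and let $f,g,\varphi,\psi$ be positive functions such that*
$$
f(a)+g(b)\le\varphi(a)\,\psi(b)\,(a+b)
$$
*for all eigenvalues $a$ of $A$ and $b$ of $B$. Then*
$$
\det(f(A)+g(B))\le\det\varphi(A)\,\det\psi(B)\,\det(A+B)
$$
*and, for all symmetric norms,*
$$
\|f(A)+g(B)\|\le\big\|\varphi(A)^\downarrow\,\psi(B)^\downarrow\,(A+B)^\downarrow\big\| .
$$

**Proof.** The hypothesis gives $\rho_k\le\prod_{j\le k}\lambda_j(\varphi(A))\,\lambda_j(\psi(B))$. Taking operator norms in Theorem 3.1, with $X=Y=I$, we get
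$$
\prod_{j\le k}\lambda_j(f(A)+g(B))\le\prod_{j\le k}\lambda_j(\varphi(A))\,\lambda_j(\psi(B))\,\lambda_j(A+B).
$$
The case $k=n$ is the first claim, and Fact 1 gives the second. $\square$

To obtain (1), take $g=f$ and $\varphi(t)=\psi(t)=\sqrt{f(t)/t}$. The function $x^{1/2}+x^{-1/2}$ is an increasing function of $|\log x|$. Hence the hypothesis of Corollary 3.2 becomes
$$
|\log f(a)-\log f(b)|\le|\log a-\log b| .
$$
Every positive concave function on $(0,\infty)$ satisfies this condition, because $f(t)$ is non-decreasing and $f(t)/t$ is non-increasing. The condition is also necessary for (1), as the case $n=1$ shows. It therefore characterizes the functions that contract the S-divergence.

An expansive congruence has the effect of allowing the eigenvalues of $A$ to remain unmatched.

**Corollary 3.3.** *Let $(A,A')$ and $(B,B')$ be positive pairs of size $n$, and let $Z$ be expansive. Define $\tilde\rho_k$ like $\rho_k$, after adding $n$ joint eigenvalues $(0,0)$ to those of $(B,B')$. Then*
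$$
\wedge^k(Z^*A'Z+B')\le\tilde\rho_k\,\wedge^k(Z^*AZ+B).
$$

**Proof.** Apply Theorem 3.1 to $(A,A')$ and $(B\oplus\delta I,\,B'\oplus\delta I)$, with
$$
X=Z,\qquad Y=\begin{pmatrix}I\\ (Z^*Z-I)^{1/2}\end{pmatrix}.
$$
Then let $\delta\to0$. $\square$

There is also an additive form of the theorem, in which $A'$ and $B'$ need not be positive.

**Corollary 3.4.** *Let $A,B>0$, and let $A',B'$ be Hermitian matrices commuting with $A$ and $B$ respectively. Put $T=(A+B)^{-1/2}(A'+B')(A+B)^{-1/2}$. Then, for each $k$,*
$$
\sum_{j\le k}\lambda_j(T)\le\max_M\sum_{(j,l)\in M}\frac{a_j'+b_l'}{a_j+b_l},
$$
*where $M$ runs over the $k$-matchings. Moreover, there is a doubly stochastic matrix $(\pi_{jl})$, depending only on $A$ and $B$, such that for all real functions $f,g$,*
$$
\operatorname{Tr}\,(A+B)^{-1}(f(A)+g(B))=\sum_{j,l}\pi_{jl}\,\frac{f(a_j)+g(b_l)}{a_j+b_l}.\tag{9}
$$

**Proof.** For small $\delta>0$, apply Theorem 3.1 to $(A,A+\delta A')$ and $(B,B+\delta B')$. By Fact 1,
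$$
\prod_{j\le k}(1+\delta\lambda_j(T))\le\max_M\prod_{(j,l)\in M}(1+\delta r_{jl}).
$$
Comparing the terms of order $\delta$ gives the first claim.

Now take $k=n$, $A'=f(A)$ and $B'=g(B)$. The left-hand side of (9) is a linear form in the finitely many values $f(a_j)$, $g(b_l)$. By the first claim, it is dominated by the maximum of the $n!$ linear forms
$$
\sum_j\frac{f(a_j)+g(b_{\sigma(j)})}{a_j+b_{\sigma(j)}}.
$$
By the separation theorem, it is a convex combination of these forms. This is (9). $\square$

The three theorems of Section 2 are now easily recovered.

- Theorem 2.2 is Corollary 3.4 with $A=B=I/2$.
- For Theorem 2.3, let $M_1+\mathrm iM_2$ and $N_1+\mathrm iN_2$ be the Cartesian decompositions of two normal matrices. Apply Corollary 3.4, with $k=n$, to the pairs $(I+\delta M_1,\pm M_2)$ and $(I+\delta N_2,\pm N_1)$. The terms of order $\delta$ give the Hoffman–Wielandt bounds for $\operatorname{Tr}(M_1N_1+M_2N_2)$.
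- Theorem 2.1 for positive definite matrices is Theorem 1.1 with $f=g=1/2$.

Formula (9) also produces weighted trace inequalities. By Löwner's theorem [10], [2], a non-negative operator concave function $F$ on $(0,\infty)$ satisfies
$$
\frac{F(t)}t=c+\int_{[0,\infty)}\frac{dm(s)}{s+t},
$$
where $c\ge0$ and $m$ is a positive measure. Examples of such quotients are $t^{-r}$, $0\le r\le1$.

**Corollary 3.5.** *Let $A,B>0$, and let $w(t)=F(t)/t$ with $F$ as above. Let $f,g,\varphi,\psi$ be real functions such that*
$$
\varphi(a)\,b+a\,\psi(b)\le f(a)+g(b)
$$
*for all eigenvalues $a$ of $A$ and $b$ of $B$. Then*
$$
\operatorname{Tr}\,w(A+B)\big(\varphi(A)B+A\psi(B)\big)\le\operatorname{Tr}\,w(A+B)\big(f(A)+g(B)\big).
$$

**Proof.** It is enough to treat $w(t)=1/(s+t)$, since the constant weight is the limit of $s/(s+t)$ as $s\to\infty$. Put $R=(sI+A+B)^{-1}$. Then
$$
\operatorname{Tr}R\varphi(A)B=\operatorname{Tr}\varphi(A)-\operatorname{Tr}R(sI+A)\varphi(A),
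$$
$$
\operatorname{Tr}RA\psi(B)=\operatorname{Tr}\psi(B)-\operatorname{Tr}R(sI+B)\psi(B).
$$
Apply (9) to $sI+A$ and $B$. Since $(\pi_{jl})$ is doubly stochastic, the right-hand side of the claimed inequality minus its left-hand side equals
$$
\sum_{j,l}\pi_{jl}\,\frac{f(a_j)+g(b_l)-\varphi(a_j)b_l-a_j\psi(b_l)}{s+a_j+b_l},
$$
which is non-negative. $\square$

For example, Klein's inequality holds with these weights. For every differentiable concave $f$ and $0\le r\le1$,
$$
\operatorname{Tr}\,(A+B)^{-r}f(A)\le\operatorname{Tr}\,(A+B)^{-r}\big(f(B)+(A-B)f'(B)\big).
$$

We end with the scope of these results. They do not extend to three summands. Three rank one projections of $\mathbb C^2$ can have sum $\frac32I$, whose determinant is $9/4$. If they commute, the determinant of their sum is at most $2$. The gap persists when a small multiple of $I$ is added to each of them.

Our argument also does not settle the conjecture of Marcus and de Oliveira. Applied to $A+\mathrm i\delta A'$ and $B+\mathrm i\delta B'$, that conjecture would imply, as $\delta\to0$, the case $k=n$ of Corollary 3.4. We have proved this consequence, but not the conjecture itself.

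Finally, the theorem has a version on an infinite dimensional separable Hilbert space $\mathcal H$.

*Let $(A,A')$ and $(B,B')$ be commuting pairs of bounded, positive, invertible operators on $\mathcal H$. Suppose that each pair has an orthonormal basis of joint eigenvectors, and define $\rho_k$ as a supremum over $k$-matchings. Then, for every isometry $V:\mathbb C^k\to\mathcal H$,*
$$
\det V^*(A'+B')V\le\rho_k\det V^*(A+B)V .
$$

Indeed, let $P_m$ and $Q_m$ be the projections onto the spans of the first $m$ vectors of the two bases. For large $m$, the maps
$$
X_m=P_mV(V^*P_mV)^{-1/2},\qquad Y_m=Q_mV(V^*Q_mV)^{-1/2}
$$
are isometries, and both converge in norm to $V$. Apply Theorem 3.1 to $X_m$, $Y_m$ and the restrictions of the two pairs to the ranges of $P_m$ and $Q_m$. Letting $m\to\infty$ gives the result.
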